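\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hyp}{\mathbb{H}^3}
\newcommand{\HM}{\mathcal{H}(M)}
\newcommand{\Lines}{\mathcal{L}}
\newcommand{\PSL}{\mathrm{PSL}_2\C}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{Hyperbolic Dehn surgery spaces with infinitely many sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we study knots whose $\pi$-orbifold is split by a Conway sphere
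into two hyperbolic pieces, no slope having the same normalised length in both.
We determine the end of hyperbolic Dehn surgery space at which the cone angle
reaches $\pi$. It is asymptotic to a sector whose angle is an explicit function
of the two cusp shapes. Each edge of the sector consists of infinitely many real
algebraic arcs, along which the singular set runs into itself. Hence the boundary
of Dehn surgery space lies on no real algebraic curve, and no finite collection
of ortholengths detects it. This disproves a conjecture of Dowty for infinitely
many knots in the $3$-sphere.
\end{abstract}

\section{Introduction}

Let $M$ be a one-cusped orientable hyperbolic $3$-manifold of finite volume.
Thurston's hyperbolic Dehn surgery space $\HM$ consists of the complete structure
on $M$ and the incomplete structures with a singularity of Dehn surgery type
(see \cite{Th}, \cite{CHK}). We write $\mathcal{H}_0(M)$ for the component of the
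complete structure. Hodgson and Kerckhoff \cite{HK1}, \cite{HK2} have shown that
$\mathcal{H}_0(M)$ is uniformly large, by keeping control of the \emph{tube
radius}, i.e.\ the radius of the largest embedded tube about the singular set.
Much less is known about where $\mathcal{H}_0(M)$ stops.

Dowty \cite{Do} proposed a finite answer. An arc $\gamma$ from the singular set to
itself has a complex \emph{ortholength} $d_\gamma$, the complex distance between
the axes at its two ends, and $\cosh d_\gamma$ is a rational function on the
character variety. The real part of $d_\gamma$ vanishes on the \emph{wall}
$\{\cosh d_\gamma\in[-1,1]\}$. Dowty conjectured that there are finitely many ideal
triangulations of $M$ such that a sequence of incomplete structures converges in
$\HM$ exactly when $\cosh d_\gamma$ converges in $\C\setminus[-1,1]$ for all of
their edges $\gamma$ \cite[Conjecture 20]{Do}. He also conjectured that finitely
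many triangulations suffice to compute the tube radius throughout $\HM$. The
boundary of Dehn surgery space would then be a curvilinear polygon with finitely
many algebraic sides.

In this paper we show that the boundary can have infinitely many sides, and that
this happens at one of the standard degenerations of the Orbifold Theorem. Suppose
that $M$ is the complement of a knot, and that a Conway sphere splits the orbifold
with cone angle $\pi$ along the knot into two hyperbolic pieces. Let $d$ be the
distance between their cusp shapes in the hyperbolic plane, and assume that no
slope on the sphere has the same normalised length in both cusps. Write the
complex length of the meridian as $i(\pi-z)$. Our main result
(Theorem~\ref{T:main}) says that $\mathcal{H}_0(M)$ has an end of the form
\[
-\ph_-(|z|)<\arg z<\ph_+(|z|),\qquad
\ph_\pm(r)=\pi-\arctan\sinh(d/2)+O(r).
\]
The tube radius tends to zero along both edges. Each edge is a locally finite
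union of arcs of walls, but satisfies no real analytic equation at $z=0$. Both of
Dowty's conjectures therefore fail, even on $\mathcal{H}_0(M)$, and no other finite
list of algebraic conditions on the holonomy describes the boundary either
(Corollary~\ref{C:main}).

The reason is as follows. For small $z$ the two pieces are joined by a long neck
with nearly Euclidean cross-sections. As $\arg z$ grows the neck is wrung, until
its middle cross-section flattens along a certain direction. Our assumption makes
this direction irrational. We show that the neck survives until two strands of the
singular set meet. The arc along which they meet has a rational direction, and
this must approximate the irrational one more and more closely as $z\to0$.

That Conway spheres of this kind arise from ideal points of the character variety
is due to Paoluzzi and Porti \cite{PP}, and Section~\ref{S:reps} recovers this in
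the co-ordinates we need. Cone-manifolds with angle less than $\pi$, which
correspond to $z>0$, are governed by the work of Kojima \cite{Ko}. For a recent
example of degeneration by collision of singular lines see Yoshida \cite{Yo}. We
build the neck by foliating it with geodesics, using the correspondence between
such foliations and spacelike surfaces in the space of lines (see Gluck--Warner
\cite{GW} and Godoy--Salvai \cite{GS}). Our use of Kirszbraun's theorem to improve
these surfaces is adapted from Gu\'eritaud and Kassel \cite{GK}. An infinite
polygon with sides indexed by slopes appears in a related linear problem solved by
Gu\'eritaud \cite{Gu}.

We proceed in the following order. Section~\ref{S:lines} contains three local
lemmas on surfaces of lines. In Section~\ref{S:reps} we construct the holonomy
representations, and in Section~\ref{S:build} we construct the hyperbolic
structures. The heart of the paper is Section~\ref{S:bdy}, where we show that the
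construction can only stop at a collision and deduce the main theorem.
Section~\ref{S:eg} gives explicit knots in $\mathbb{S}^3$, and
Section~\ref{S:future} lists some questions which remain open.

\section{Surfaces of lines in hyperbolic 3-space}\label{S:lines}

In this section we study two-parameter families of lines in which nearby lines
all twist about one another in the same sense.

As in \cite{Fe} and \cite{Do}, let $\Lines$ be the space of traceless $2\times2$
complex matrices with the form $\langle l,m\rangle=-\frac12\operatorname{tr}(lm)$.
The oriented lines of $\hyp$ are the vectors with $\langle l,l\rangle=1$, and
$\langle l,m\rangle$ is $\cosh$ of their complex distance. So two lines are
disjoint if $\langle l,m\rangle\notin[-1,1]$ and they cross if
$\langle l,m\rangle\in(-1,1)$. In the upper half-space let $l(\zeta,\eta)$ be the
line from $\zeta$ to $1/\eta$. It is the image of the vertical axis $l(0,0)$ under
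$A(\zeta,\eta)=\left[\begin{smallmatrix}1&\zeta\\ \eta&1\end{smallmatrix}\right]$,
and
\begin{equation}\label{E:cosh}
\langle l(\zeta,\eta),l(\zeta',\eta')\rangle
=1+\frac{2(\zeta-\zeta')(\eta-\eta')}{(1-\zeta\eta)(1-\zeta'\eta')}.
\end{equation}

The real form $B=\im\langle\cdot,\cdot\rangle$ has signature $(3,3)$. Under
$\Lines\cong\Lambda^2\R^{3,1}$ it is a multiple of the Pl\"ucker form, so its null
rays are the oriented lines of the projective space containing $\hyp$, and two
lines are coplanar when $B(l,m)=0$. A totally null subspace of dimension two is a
\emph{pencil}. One of dimension three is a \emph{star} (all lines through a point)
or a \emph{plane} (all lines in a plane). Each pencil is the intersection of one
star and one plane, and their union is the set of lines $B$-orthogonal to the
pencil.

Given a non-zero null vector $n$, rescale the lines with $B(l,n)>0$ so that
$B(l,n)=1$ and project along $n$. This identifies them with an affine space
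modelled on $n^\perp/n$. Since $B(l,l')=-\frac12B(l-l',l-l')$, there are affine
co-ordinates $(V,W)\in\R^2\times\R^2$ in which $B(l,l')$ is a positive multiple of
\[
|V-V'|^2-|W-W'|^2 .
\]
We call this a \emph{flat chart}. In it pencils are null straight lines, while
stars and planes are null affine planes.

\begin{defn}[Achronal surfaces]
A continuous, locally injective map $\Phi$ from a surface to the oriented lines of
$\hyp$ is \emph{achronal} if every point has a neighbourhood on which
$B(\Phi(x),\Phi(y))\ge0$. It is \emph{spacelike} if locally
$B(\Phi(x),\Phi(y))\ge c\|\Phi(x)-\Phi(y)\|^2$ with $c>0$. A \emph{null segment} is
an arc which $\Phi$ maps into a pencil. We write $Z$ for the open set of points
having a neighbourhood which is mapped into a star or a plane.
\end{defn}

By invariance of domain, an achronal surface is locally the graph $W=F(V)$ of a
$1$-Lipschitz map in any flat chart. It is spacelike where the Lipschitz constant
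is less than $1$. Two simple facts hold for a $1$-Lipschitz graph over a convex
set.
\begin{itemize}
\item[(a)] If $B$ vanishes on a pair of points of the graph then the graph contains
the segment between them. Hence it contains the convex hull of any subset on which
$B$ vanishes identically.
\item[(b)] If $l$ lies on the graph and $B(l,\cdot)$ vanishes at an interior point
of a null segment of the graph, then it vanishes on the whole segment. Indeed it
is affine and non-negative there.
\end{itemize}

\begin{lemma}\label{L:Kirsz}
Let $F$ be $1$-Lipschitz on a closed disc whose centre is not interior to a null
segment. Then there is a $1$-Lipschitz map $F'$ which equals $F$ on the boundary
circle and is constant on a neighbourhood $N$ of the centre. If the centre lies on
no null segment, the same $N$ serves for all $1$-Lipschitz maps close enough to $F$.
\end{lemma}

\begin{proof}
Let the centre be $0$, with $F(0)=0$, and let $J$ be the set of points of the
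circle with $|F(V)|=|V|$. For $V,V'\in J$ we have $V\cdot V'\le F(V)\cdot F(V')$.
Suppose that $\sum t_jF(V_j)=0$ with $t_j>0$ and $V_j\in J$. Summing these
inequalities gives $|\sum t_jV_j|^2\le0$. So $\sum t_jV_j=0$ and all the
inequalities are equalities. By (a) the centre is then interior to a null segment,
which is excluded.

Hence $0$ is not in the convex hull of $F(J)$, and some vector $k$ has
$k\cdot F(V)>0$ on $J$. If $k$ is short enough then $|F(V)-k|<|V|$ on the whole
circle. The map equal to $F$ on the circle and to $k$ on a small disc $N$ is
therefore $1$-Lipschitz. By Kirszbraun's theorem \cite{Ki} it has a $1$-Lipschitz
extension. The last assertion holds because the inequality is strict.
\end{proof}

Extend $F'$ by $F$ outside the disc. For $0<\tau<1$ the graph of
$(1-\tau)F+\tau F'$ is then achronal, and it is spacelike over $N$ and wherever the
graph of $F$ was. The next lemma is a conjugate point argument.

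\begin{lemma}\label{L:conj}
Let $\sigma(t)$, $|t|\le\pi$, be a null segment of an achronal surface with
$\Phi(\sigma(t))=l(t)=l_0\cos t+l_1\sin t$. Then $\sigma$ divides a neighbourhood
of $\sigma(0)$ into two halves, each of which is mapped into the star or into the
plane of this pencil.
\end{lemma}

\begin{proof}
Fix $t$ with $|t|<\pi$. Every linear functional on the pencil is $B(\cdot,n)$ for
some null $n$, so there is a flat chart containing the arc from $l(0)$ to $l(t)$.
The map $V\circ\Phi$ is a local homeomorphism and is injective on this part of
$\sigma$, so it is injective on a neighbourhood of it. The surface thus contains a
graph over a convex neighbourhood of a straight segment. This graph is locally
$1$-Lipschitz and hence $1$-Lipschitz. Therefore $B(\Phi(x),l(t))\ge0$ for $x$ near
$\sigma(0)$.

Apply this with $t=\pm\pi/2$, $-\pi/4$ and $3\pi/4$. As $l(t+\pi)=-l(t)$, the line
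$\Phi(x)$ is $B$-orthogonal to the pencil, and so lies in its star or its plane.
The image of each open half is connected and misses the pencil, so it lies in just
one of them.
\end{proof}

We call an achronal surface \emph{taut} if every point which lies on a null
segment is interior to some null segment.

\begin{lemma}\label{L:taut}
The interior of a null segment is either contained in $Z$ or disjoint from $Z$. In
the second case, if the surface is taut then the segment extends beyond each of
its end-points.
\end{lemma}

\begin{proof}
Let $x$ be an interior point of the segment $\sigma$ and let $y\in\sigma\cap Z$ be
close to $x$. Take $x'\in\sigma$ just beyond $x$. By (b), $B(\Phi(x'),\cdot)$
vanishes on a neighbourhood of $y$. By (a) the convex hull of $x'$ and this
neighbourhood is a null piece of the surface, so $x\in Z$. Thus $Z$ meets the
interior of $\sigma$ in an open and closed set.

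Now suppose that an end-point of $\sigma$ is interior to a null segment $\sigma'$
which does not extend $\sigma$. By (a) and (b), a small piece of $\sigma'$ and a
nearby point of $\sigma$ span a null triangle in the surface. So the interior of
$\sigma$ meets $Z$.
\end{proof}

\section{Representations near a Conway sphere}\label{S:reps}

In this section we fix our hypotheses and construct a curve of representations
parameterised by the complex length of the meridian.

Let $K$ be a knot in a closed oriented $3$-manifold $\overline M$, and let
$M=\overline M\setminus K$. Let $S$ be a separating sphere which meets $K$
transversely in four points. Give $K$ the order $2$, and assume that the two
components $O_1,O_2$ of $\overline M\setminus S$ are then complete hyperbolic
orbifolds of finite volume. Put $\Gamma_k=\pi_1(O_k\setminus K)$,
$\Sigma=S\setminus K$ and $\Pi=\pi_1(\Sigma)$. Each cusp gives $S$ a Euclidean
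orbifold metric, which we scale to have area one. We assume:
\begin{equation}\tag{$*$}
\text{\emph{no slope on $S$ has the same length in these two metrics.}}
\end{equation}

Identify $S$ with the quotient of $\R^2$ by the group generated by the half-turns
about the points of a lattice $\Lambda$. Place the cusp of $O_1$ at $\infty$ and
that of $O_2$ at $0$. The half-turn about $\lambda\in\Lambda$ then has holonomy the
half-turn about $l(a(\lambda),0)$ in $O_1$ and about $l(0,b(\lambda))$ in $O_2$,
where $a,b:\R^2\to\C$ are real linear isomorphisms. The pieces lie on opposite
sides of $S$, and at height $t$ the line $l(0,\eta)$ has horizontal position
$t^2\bar\eta$ to first order in $\eta$. So $a$ and $\bar b$ induce the same
orientation. Diagonalising $|a|^2$ and $|b|^2$ simultaneously and multiplying $a$
and $b$ by constants, we may assume that for $v=(\xi_1,\xi_2)$
\[
a(v)=e^{d/4}\xi_1+ie^{-d/4}\xi_2,\qquad b(v)=e^{-d/4}\xi_1-ie^{d/4}\xi_2 .
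\]
Here $d$ is the hyperbolic distance between the cusp shapes. Define
$\psi\in[0,\pi/2)$ by $\tan\psi=\sinh(d/2)$, and put $\ph_0=\pi-\psi$ and
\[
q(v)=a(v)b(v)=\xi_1^2+\xi_2^2-2i\,\xi_1\xi_2\tan\psi .
\]
Then $|\arg q|\le\psi$, and
\begin{equation}\label{E:crit}
\im\big(e^{i\ph_0}q(v)\big)=(\xi_1+\xi_2)^2\sin\psi .
\end{equation}
Condition $(*)$ says that $|a|\ne|b|$ on $\Lambda\setminus\{0\}$. Equivalently,
$d>0$ and the two lines $\xi_1=\pm\xi_2$ are irrational with respect to $\Lambda$.
We call $\xi_1=-\xi_2$ the \emph{critical line}.

Choose a positively oriented basis $v_1,v_3$ of $\Lambda$ and put $v_0=0$ and
$v_2=v_1+v_3$. After rescaling the co-ordinates we have
$a(v_1)b(v_3)-a(v_3)b(v_1)=-i$. The group $\Pi$ is generated by anticlockwise
meridians $m_j$ about the $v_j$, subject to $m_0m_1m_2m_3=1$. Let $R$ be the
half-turn about $l(0,0)$. Note that conjugation by $\diag(z,1)$ takes
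$l(\zeta,\eta)$ to $l(z\zeta,\eta/z)$.

\begin{prop}\label{P:reps}
There is a holomorphic family of representations $\rho_z:\pi_1(M)\to\PSL$, defined
for small $z\neq0$, with the following properties.
\begin{itemize}
\item[\rm(1)] The restriction $\rho_z|\Gamma_1$, and the conjugate of
$\rho_z|\Gamma_2$ by $\diag(z,1)$, extend holomorphically to $z=0$, where they are
the holonomies of $O_1$ and $O_2$.
\item[\rm(2)] $\rho_z(m_j)$ is a screw motion of complex length $i(\pi-z)$ along
$l(\zeta_j,\eta_j)$, where $\zeta_j=a(v_j)+O(z)$ and $\eta_j=zb(v_j)+O(z^2)$.
\item[\rm(3)] Every representation close to $\rho_z$ is conjugate to a nearby member
of the family.
\end{itemize}
\end{prop}

\begin{proof}
Consider screw motions of a common complex length $u$ along lines
$l(\zeta_j,\eta_j)$ with $\zeta_0=\eta_0=0$. Put
$Q_j=\left[\begin{smallmatrix}0&\zeta_j\\ \eta_j&0\end{smallmatrix}\right]$ and
$H=\diag(1,-1)$, and regard $u-i\pi$ as being of second order. To second order the
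$j^{\rm th}$ motion is $\exp(2Q_j)R\exp(\frac12(u-i\pi)H)$, and the relation in
$\Pi$ reads
\[
\exp(-2Q_1)\exp(2Q_2)\exp(-2Q_3)\exp(2(u-i\pi)H)=1 .
\]
By the implicit function theorem the exact relation determines $u,\zeta_2,\eta_2$
from $\zeta=(\zeta_1,\zeta_3)$ and $\eta=(\eta_1,\eta_3)$. The solution commutes with
the scaling $(\zeta,\eta)\mapsto(s\zeta,\eta/s)$. So it is defined whenever
$|\zeta||\eta|$ is small, and
\begin{equation}\label{E:four}
\begin{gathered}
u=i\pi+\zeta_1\eta_3-\zeta_3\eta_1+O(|\zeta|^2|\eta|^2),\\
\zeta_2=\zeta_1+\zeta_3+O(|\zeta|^2|\eta|),\qquad
\eta_2=\eta_1+\eta_3+O(|\zeta||\eta|^2).
\end{gathered}
\end{equation}

Let $\mathcal R_1$ be the space of representations of $\Gamma_1$ near the holonomy
of $O_1$ for which the meridians of the two arcs of $K$ have equal complex length,
$\zeta_0=\eta_0=0$ and $\zeta_1=a(v_1)$. Since $O_1\setminus K$ has Euler
characteristic $-1$, the group $\Gamma_1$ has a presentation of deficiency two, and
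$\dim\mathcal R_1\ge6-4=2$. Consider a Zariski tangent vector at the holonomy with
$d\eta_1=d\eta_3=0$. By \eqref{E:four} it has $du=d\eta_2=0$. It is therefore a
cocycle on the orbifold group along which the traces of all parabolic elements are
stationary. For a hyperbolic $3$-manifold of finite volume every such cocycle is a
coboundary (see \cite[\S8.8]{Ka} or \cite[Appendix B]{BP}), and the same follows for
$O_1$ by passing to a finite cover. Our normalisation then forces the vector to be
zero.

So $\mathcal R_1$ is smooth with co-ordinates $\eta_1,\eta_3$, and on it
$\zeta_3=f_1(\eta_1,\eta_3)$ with $f_1(0)=a(v_3)$. In the same way the
representations of $\Gamma_2$ normalised by $\eta_1=b(v_1)$ have co-ordinates
$\zeta_1,\zeta_3$, and $\eta_3=f_2(\zeta_1,\zeta_3)$ with $f_2(0)=b(v_3)$. The point
of $\mathcal R_1$ with $\eta=(sb(v_1),s\beta)$ agrees on $\Pi$ with one of these,
after scaling by $s$, exactly when
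\[
\zeta_3=f_1(sb(v_1),s\beta),\qquad \beta=f_2(sa(v_1),s\zeta_3).
\]
These equations have a unique solution $(\zeta_3,\beta)$ near $(a(v_3),b(v_3))$,
holomorphic in $s$. For $s\ne0$ van Kampen's theorem gives a representation of
$\pi_1(M)$. By \eqref{E:four} we have $u=i(\pi-z)$ with $z=s+O(s^2)$, and we take
$z$ as the parameter. Property (3) follows from the uniqueness at each step.
\end{proof}

\section{Building hyperbolic structures from lines}\label{S:build}

In this section we show that a $\rho_z$-equivariant spacelike surface gives a
hyperbolic structure on $M$, and we describe the set of $z$ for which we obtain
one. We write $z=re^{i\ph}$. The letters $c$ and $C$ denote positive constants which
do not depend on $z$.

We use three standard properties of $\HM$ near an incomplete structure: it is
Hausdorff, the holonomy map is a local homeomorphism, and the tube radius is
locally bounded away from zero (see \cite[Chapter 5]{Th} and \cite{CEG}). The last
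holds because nearby structures arise by perturbing the complement of a tube and
extending radially.

Let $\tS$ be the universal cover of $\Sigma$, with its projection
$v:\tS\to\R^2\setminus\Lambda$. It is tiled by copies of the parallelogram
$v_0v_1v_2v_3$, to which we restore the missing corners, called \emph{vertices}.
Each vertex $p$ is fixed by a meridian, whose oriented axis under $\rho_z$ we denote
by $L_p$. A set is \emph{bounded} if it lies in finitely many tiles. We write
$|v|_\Lambda$ for the distance from $v$ to $\Lambda$, and $\ell$ for the length of
a shortest non-zero vector of $\Lambda$.

\begin{lemma}\label{L:frames}
There is a smooth map $P:\tS\to\PSL$, holomorphic in $z$ near $0$, such that
$P(\gamma x)=\rho_z(\gamma)P(x)R$ for every meridian $\gamma\in\Pi$, and such that on
bounded sets
\[
P=\begin{bmatrix}1+O(z)&a(v)+O(z)\\ zb(v)+O(z^2)&1+O(z)\end{bmatrix},\quad
P^{-1}dP=\begin{bmatrix}O(z/|v|_\Lambda)&a(dv)+O(z)\\ zb(dv)+O(z^2)&O(z/|v|_\Lambda)\end{bmatrix}.
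\]
Near the vertex fixed by $m_j$, with polar angle $\vartheta$, it is given by
\begin{equation}\label{E:vertex}
P=A(\zeta_j,\eta_j)\,\diag\big(e^{-iz\vartheta/2\pi},e^{iz\vartheta/2\pi}\big)
\exp\begin{bmatrix}0&a(v-v_j)\\ zb(v-v_j)&0\end{bmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{E:vertex} makes sense on the union of the tiles at that vertex. It
is equivariant under $m_j$ and satisfies both estimates. Matrices of the shape
displayed for $P$ multiply by adding their vectors $(a(v),b(v))$, and conjugation
by $R$ negates this vector. So the estimates persist when we extend equivariantly.
This defines four maps over four open sets covering $\Sigma$, which we shrink so
that their overlaps stay away from the punctures. On an overlap the ratio
$P^{-1}P'$ has the displayed shape with $v=0$, and hence so does
$\exp(\chi\log(P^{-1}P'))$ for any real $\chi$. We may therefore patch the four maps
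together using cut-off functions $\chi$ on $\Sigma$.
\end{proof}

For $|\ph|$ well below $\ph_0$ the lines $P(x)l(0,0)$ will foliate the neck. Near
$\pm\ph_0$ we must allow them to move. We treat $\ph$ near $\ph_0$; near $-\ph_0$ one
replaces $B$ by $-B$ and $-ir\bar w$ by $ir\bar w$ in what follows. For $w\in\C$ put
\[
\Phi(x,w)=P(x)\,l(w,-ir\bar w).
\]
By \eqref{E:cosh} and Lemma~\ref{L:frames}, the second order part of $B/2r$ on a
tangent vector $(\dot v,\dot w)$ is
\begin{equation}\label{E:g}
\begin{split}
g&=\im\Big(e^{i\ph}\big(a(\dot v)+\dot w\big)\big(b(\dot v)-ie^{-i\ph}\bar{\dot w}\big)\Big)+E\\
&=\im\big(e^{i\ph}q(\dot v)\big)+L_\ph(\dot v,\dot w)-|\dot w|^2+E,
\end{split}
\end{equation}
where $L_\ph$ is real bilinear. Fix $C_0$ so large that $g-E\le-|\dot w|^2/2$ whenever
$|\dot w|\ge C_0|\dot v|/2$, and restrict to $|w|\le C_0|v|_\Lambda$. The diagonal
entries of $P^{-1}dP$ enter $E$ only after multiplication by $w$ or $\bar w$. Hence
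the quadratic form $E$ is continuous in $z$ uniformly in $(x,w)$, and
\begin{equation}\label{E:err}
|E|+|\partial_\ph E|+|v|_\Lambda|\partial_wE|\le Cr .
\end{equation}

\begin{defn}[Sections]
A \emph{section} is a $C_0$-Lipschitz function $w:\R^2\to\C$ with
$w(2\lambda-v)=-w(v)$ for all $\lambda\in\Lambda$. It is \emph{achronal at $z$} if
$g(\dot v,dw(\dot v))\ge0$ for all $\dot v$ at almost every point, and
\emph{spacelike at $z$} if this form is bounded below by a positive multiple of
$|\dot v|^2$.
\end{defn}

A section vanishes on $\Lambda$. It defines a $\rho_z$-equivariant map
$\Phi_w(x)=\Phi(x,w(v(x)))$, which extends continuously to each tile by
$\Phi_w(p)=L_p$. For small $r$ an achronal section is $C_0/2$-Lipschitz.

To compare this with Section~\ref{S:lines}, use the flat chart with $n=i\,l(0,0)$.
It has co-ordinates $(X,Y)=(1+O(\zeta\eta))(\zeta,\eta/z)$, in which
$B=2\im(z\,\Delta X\Delta Y)$, and we take $V,W=\frac12(X\pm ie^{-i\ph}\bar Y)$. On
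bounded sets Lemma~\ref{L:frames} gives
\begin{equation}\label{E:chart}
V=V_\ph(v)+O(r),\qquad W=W_\ph(v)+w+O(r),\qquad
V_\ph,W_\ph=\tfrac12(a\pm ie^{-i\ph}\bar b),
\end{equation}
with errors measured in the $C^1$ norm. The linear map $V_\ph$ is invertible for
$\ph$ near $\ph_0$, because $V_\ph(v)=0$ implies $\im(e^{i\ph}q(v))=-|a(v)|^2$, which
for $v\ne0$ contradicts \eqref{E:crit}. So $V\circ\Phi_w$ is a small Lipschitz
perturbation of a linear isomorphism. This has the following consequences.
\begin{itemize}
\item A section $w$ is achronal exactly when $\Phi_w$ is, and this condition is
closed in $(z,w)$ for the uniform topology. The modifications which follow
Lemma~\ref{L:Kirsz}, made equivariantly with $\tau$ small, again give sections.
\item Every point near a vertex $p$ is interior to a convex sector with apex $p$
over which an achronal $\Phi_w$ is a $1$-Lipschitz graph. So (a) and (b) apply at
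vertices. If $w$ is spacelike then $B(\Phi_w(x),L_p)>0$ for $x\ne p$ near $p$.
\end{itemize}

\begin{lemma}\label{L:mono}
Given $\eps_1>0$ there are $\kappa>0$, an arbitrarily small $\eps>0$ and $r_0>0$ such
that the following hold for $r<r_0$ and $|\ph-\ph_0|\le\eps$.
\begin{itemize}
\item[\rm(1)] Every achronal section satisfies $|w|<\eps_1$.
\item[\rm(2)] The zero section is spacelike if $\ph<\ph_0-Cr$. No section is achronal
if $\ph>\ph_0+Cr$.
\item[\rm(3)] Let $w$ be achronal at $re^{i\ph}$ and let $\tau>0$. Then $e^{-\tau}w$ is
spacelike at $re^{i(\ph-\kappa\tau)}$ as long as $\ph-\kappa\tau\ge\ph_0-\eps$. If
$\ph=\ph_0-\eps$ then $e^{-\tau}w$ is spacelike at $re^{i\ph}$.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim in (2) follows from \eqref{E:g}, since $|\arg q|\le\psi$. Next let
$\dot v$ be a unit vector on the critical line, and average the inequality
$g\geq0$ over $\R^2/2\Lambda$. The term $L_\ph$ has mean zero, so
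\[
\text{mean of }|dw(\dot v)|^2\ \le\ |q(\dot v)|\sin(\ph_0-\ph)+Cr .
\]
This proves the rest of (2). It also shows that a uniform limit of achronal
sections with $r\to0$ and $\ph\to\ph_0$ is constant in the critical direction. That
direction is irrational, so the limit is zero. The Arzel\`a--Ascoli theorem now
gives (1).

For (3) fix a point of differentiability and any unit vector $\dot v$. Let
$g(\tau)$ be the value of \eqref{E:g} along the deformation, so that
$\dot w=e^{-\tau}dw(\dot v)$. By \eqref{E:err},
\begin{align*}
g'+g&=\im\big((1-i\kappa)e^{i\ph}q(\dot v)\big)+|\dot w|^2
 -\kappa\,\partial_\ph L_\ph(\dot v,\dot w)+O(r)\\
&\ge\im\big((1-i\kappa)e^{i\ph}q(\dot v)\big)-C\kappa^2-Cr .
\end{align*}
At $\ph=\ph_0$ the first term is at least $c\kappa$ for small $\kappa$. We choose
$\kappa$, then $\eps$, then $r_0$, so that the right side has a positive lower bound.
Then $e^\tau g(\tau)$ increases at a definite rate, as required. For the last claim
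use the same calculation with $\kappa=0$ and $\ph=\ph_0-\eps$.
\end{proof}

We take $\eps_1$, $\eps$ and $r_0$, in this order, small enough for the arguments
below. Call $(z,w)$ \emph{admissible} if $0<r<r_0$ and either $|\ph|\le\ph_0-\eps$ and
$w=0$, or $|\ph\mp\ph_0|\le\eps$ and $w$ is spacelike at $z$. Let $o_t$ be the point
of $l(0,0)$ at height $t$, and put
\[
D_w(x,t)=P(x)A(w,-ir\bar w)\,o_t,\qquad w=w(v(x)).
\]
This map $\tS\times(0,\infty)\to\hyp$ is equivariant, and $D_w(x,\cdot)$
parameterises the line $\Phi_w(x)$.

\begin{prop}\label{P:glue}
An admissible pair determines a structure $M(z,w)$ on $M$ with a singularity of
Dehn surgery type, with holonomy $\rho_z$ and with meridian of complex length
$i(\pi-z)$. It depends continuously on $(z,w)$. For a fixed constant $T$ it contains
the neck $\Sigma\times[10T,1/(10Tr)]$, with developing map $D_w$.
\end{prop}

\begin{proof}
For an admissible pair, nearby lines $\Phi_w(x)$ are disjoint, and those near a
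vertex $p$ miss $L_p$. For spacelike $w$ this is because $B\ne0$. For $w=0$ it
follows from \eqref{E:cosh} and Lemma~\ref{L:frames}, because
$|\arg(zq)|\le\pi-\eps$. So $D_w$ is a local homeomorphism and gives a hyperbolic
structure on $\Sigma\times(0,\infty)$.

Next truncate each $O_k$ far out in its cusp and remove $K$. In cylindrical
co-ordinates, deform fixed tubes about the singular arcs by the real linear map of
$(\text{height})+i(\text{angle})$ which fixes $\R$ and sends $i\pi$ to $i(\pi-z)$.
By Proposition~\ref{P:reps}(1) and the Ehresmann--Thurston principle \cite{CEG}, this
extends for small $z$ to a small deformation of the whole piece with holonomy
$\rho_z$. It depends continuously on $z$.

We attach the neck to the first piece, whose developing map we call $D^1$. Choose
$T$ so that heights above $T$ lie in an embedded cusp neighbourhood. On a
fundamental domain for $\Sigma\times[T,100T]$, both $D_w$ and $D^1$ are as close as we
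wish to the cusp developing map $(x,t)\mapsto(a(v),t)$, by Lemma~\ref{L:mono}(1). So
outside small fixed neighbourhoods of the punctures there is a unique equivariant
map $h$ on $\tS\times[2T,50T]$, close to the inclusion, with $D^1\circ h=D_w$.

Near a vertex $p$, the map $D^1$ is part of the universal covering of
$\hyp\setminus L_p$, and $D_w$ misses $L_p$. So the lift $h$ extends uniquely, and
hence equivariantly. Its angular co-ordinate is bounded on each tile. Indeed a line
missing $L_p$ subtends an angle less than $\pi$ about it, so it is enough to bound
the argument of the end-point $\zeta$ in co-ordinates centred at $L_p$. For $w=0$
this is immediate, and for spacelike $w$ it holds because $X=V+W$ with $|W|<|V|$.

Thus $h$ descends to a local homeomorphism
$\Sigma\times[2T,50T]\to\Sigma\times[T,100T]$ which changes $t$ by a factor less than
$2$ and induces the identity on $\Pi$. It is proper, since $\Phi_w(x)\to L_p$ as
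$x\to p$. It is therefore a finite covering over $\Sigma\times(5T,20T)$. The
component containing $\Sigma\times\{10T\}$ carries all of $\Pi$, so it is mapped
homeomorphically, and hence isometrically. The embedded surface
$h(\Sigma\times\{10T\})$ is properly homotopic to a level surface, so it is isotopic
to one \cite{Wa}. We cut the first piece along it and attach the neck. After
conjugating by $\diag(z,1)$ the same argument attaches the second piece, at
$t=1/(10Tr)$.

This gives a structure on $M$ with holonomy $\rho_z$. Near the end of $M$ the
developing map misses the peripheral axis, and the distance to that axis tends to
zero. This distance is then a proper submersion, so the end is foliated by
equidistant tori and has Dehn surgery type. The complex length of the meridian can
be read off in $O_1$. All the developing maps and gluing maps vary continuously
with $(z,w)$, and so the structure does too.
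\end{proof}

For $r<r_0$ let $\ph_+(r)$ be the largest $\ph$ in $[\ph_0-\eps,\ph_0+\eps]$ for which
some section is achronal at $re^{i\ph}$. It exists, and is upper semi-continuous, by
compactness. By Lemma~\ref{L:mono} we have $\ph_+(r)=\ph_0+O(r)$, and there is a
spacelike section at every smaller $\ph$ in this interval. A spacelike section
remains spacelike for nearby $z$. So $\ph_+$ is continuous, and
\begin{equation}\label{E:none}
\text{no section is spacelike at }re^{i\ph_+(r)}.
\end{equation}
Define $\ph_-$ symmetrically, and put
\[
U=\{re^{i\ph}:0<r<r_0,\ -\ph_-(r)<\ph<\ph_+(r)\},\qquad
\partial_\pm=\{re^{\pm i\ph_\pm(r)}:0<r<r_0\}.
\]
Each $z\in U$ belongs to an admissible pair $(z,w)$. By Lemma~\ref{L:mono}(3),
$M(z,w)$ is joined to $M(r,0)$ by a path of structures whose holonomy follows the
circular arc from $z$ to $r$. Lifts of paths to $\HM$ are unique, so $M(z,w)$ does
not depend on $w$. We denote it by $M_z$. It is continuous in $z\in U$.

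\section{Locating the boundary with ortholengths}\label{S:bdy}

In this section we show that along $\partial_\pm$ the structures $M_z$ really do
degenerate, and that they do so on walls. Until Theorem~\ref{T:main}, $w$ is an
achronal section at a parameter with $r<r_0$ and $|\ph-\ph_0|\le\eps$.

We allow null segments to end at vertices, and we measure their lengths and
directions in $\R^2$. They are straight in the co-ordinate $V$. So by
\eqref{E:chart}, a null segment of length at most $\ell$ has constant direction up to
$O(r)$.\footnote{The estimate \eqref{E:chart} is only uniform on bounded sets. But
arcs of bounded length which start in a given tile, and whose direction varies by
less than $\pi/4$, all lie in one bounded set. So the claim follows by continuity
along the segment.} By \eqref{E:cosh}, for $x,x'$ in a bounded set we have
\begin{equation}\label{E:chord}
\langle\Phi_w(x),\Phi_w(x')\rangle=1+2z\big(q(v(x')-v(x))+O(\eps_1+r)\big).
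\end{equation}

\begin{lemma}\label{L:null}
Let $\sigma$ be a null segment of length $s\ge\ell/2$. Its direction is everywhere
within $\pi/10$ of the critical line. Its lines pass through a point $o\in\hyp$ and
turn through an angle between $c\,s\sqrt r$ and $C\,s\sqrt r$. For $x\in\sigma$ we
have $o=D_w(x,t)$ with $c\le t\sqrt r\le C$.
\end{lemma}

\begin{proof}
Let $x,x'$ be the ends of a subsegment of length $\ell/4$. Then \eqref{E:chord} is
real. By \eqref{E:crit}, $v(x')-v(x)$ is close to the critical line, where
$e^{i\ph_0}q$ is negative. So \eqref{E:chord} lies between $1-Cr$ and $1-cr$, and the
two lines cross at an angle comparable to $\sqrt r$. In the frame
$P(x)A(w,-ir\bar w)$ they are $l(0,0)$ and $l(\zeta,\eta)$, with $|\zeta|$ comparable to
$1$ and $|\eta|$ comparable to $r$. These cross at height $\sqrt{|\zeta/\eta|}$.
\end{proof}

In particular a null segment which is centred in $\hyp$ and turns through at most
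$\pi$ has length at most $C_1/\sqrt r$, for some constant $C_1$. Fix $C_2\geq C_1$ so
large that if we remove an angle $\pi$ from each end of a null segment of length
$C_2/\sqrt r$, then what remains has its ends more than $2C_1/\sqrt r$ apart. A
\emph{collision} is a null segment of length at most $C_2/\sqrt r$ joining two
vertices.

Null segments are nearly straight. So those of bounded length which pass through a
given tile lie in a bounded set. Any sequence of them, for convergent sections, has
a subsequence converging to a point or to a \emph{chain}, by which we mean an arc
made of null segments joined at vertices. It follows that the sections with a
collision form a closed set.

\begin{lemma}\label{L:collision}
If $\Phi_w$ is taut and has a null segment then it has a collision.
\end{lemma}

\begin{proof}
We first find a null segment whose interior misses $Z$. This is clear if $Z$ is
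empty. By \eqref{E:chord} the lines $\Phi_w(x)$ are not all pairwise coplanar, so
$Z\neq\tS$. If $Z$ is not empty, take $y\in Z$ close to a point of the frontier of
$Z$ in $\tS$, and let $x\notin Z$ be nearest to $y$ in the co-ordinate $V$. The
segment from $y$ to $x$ is null. By tautness $x$ is interior to a null segment
$\sigma$. By Lemma~\ref{L:taut} we can extend $\sigma$ in each direction, avoiding
$Z$, either for ever or until it reaches a vertex. If its length is at most
$C_2/\sqrt r$ we are done.

Otherwise let $o$ be its centre and parameterise it by angle, with
$\Phi_w(\sigma(t))=l(t)$. Its domain contains an interval $[-\pi,\Theta+\pi]$ such
that $\sigma(0)$ and $\sigma(\Theta)$ are more than $2C_1/\sqrt r$ apart; in
particular $\Theta>\pi$. By Lemma~\ref{L:conj}, each side of $\sigma[0,\Theta]$ is
mapped into the star of $o$ or into the plane of the pencil. The two sides are of
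different types, since $\sigma$ misses $Z$. Let $Z_o$ be the component of $Z$
containing the side which is mapped into the star. Identify the star with the unit
sphere at $o$, so that $\Phi_w$ is a local homeomorphism from $Z_o$ to this sphere.
We may suppose that $l(t)$ runs round the equator and that our side lies to the
north.

Consider a continuous family of great circle arcs of length at most $\pi$, with
interiors in the open northern hemisphere. Suppose that the first arc lifts to a
null segment with interior in $Z_o$, having one end on $\sigma[0,\Theta]$ and the
other either there or at a vertex $p$. Suppose also that, as the arc varies, these
ends stay on $l[0,\Theta]$ or at $L_p$ respectively. We claim that either the whole
family lifts, or some lifts converge to a chain with a vertex in its interior.

Indeed, if one arc lifts then so do its neighbours. This is clear in $Z_o$ and along
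$\sigma$. At $p$ it follows from (a), which shows that a sector about the segment
lies in the star. A limit of lifts is a chain, as they have bounded length. If it
has no interior vertex then it is a null segment which enters $Z_o$ from $\sigma$,
so its interior lies in $Z_o$ by Lemma~\ref{L:taut}. This proves the claim.

Apply the claim first to the semicircles from $l(0)$ to $l(\pi)$. Those close to the
equator lift. By \eqref{E:chord} the lifts are long, so by Lemma~\ref{L:null} they are
nearly parallel to the critical line. But the initial directions of the family
sweep out a half-plane at $\sigma(0)$, so not all of it lifts. We obtain a null
segment from $\sigma(0)$ to a vertex $p$, with interior in $Z_o$ and with $L_p$ in the
open northern hemisphere.

Now apply the claim to the arcs from $L_p$ to $l(t)$, for $0\le t\le\Theta$. They
cannot all lift, since $p$ is not within $C_1/\sqrt r$ of both $\sigma(0)$ and
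$\sigma(\Theta)$. So a chain starting at $p$ passes through another vertex, and its
first link is a collision.
\end{proof}

\begin{lemma}\label{L:key}
If some section is achronal at $z$ and has no collision, then some section is
spacelike at $z$.
\end{lemma}

\begin{proof}
The sections which are achronal at $z$ form a compact metric space. Take a
countable base of closed discs $N$ in $\Sigma$. The sections having a null segment in
$N$ with ends at least $1/k$ apart form a closed set $\mathcal A(N,k)$. By Baire's
theorem a dense set of sections lies on the frontier of none of these. Such a
section $w$ is taut. For suppose that $x$ lies on a null segment but is interior to
none. By Lemma~\ref{L:Kirsz}, $w$ is a limit of sections which are spacelike on a
fixed disc $N$ about $x$. Then $w$ is on the frontier of $\mathcal A(N,k)$ for large
$k$.

Having no collision is an open condition, so we may assume that our section $w$ is
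taut. By Lemma~\ref{L:collision} it then has no null segments at all. Cover the compact
set $\{|v|_\Lambda\ge\ell/10\}$ in $\Sigma$ by finitely many discs, each relatively
compact in a neighbourhood $N$ provided by Lemma~\ref{L:Kirsz}. Make the corresponding
modifications in turn, each with $\tau$ small. The new section, still called $w$, is
achronal everywhere and spacelike on this compact set.

Finally let $\chi$ be a radial cut-off function about $\lambda\in\Lambda$, equal to $1$
up to radius $\ell/5$ and to $0$ beyond $\ell/3$. Near each $\lambda$ replace $w$ by
\[
(1-\tau\chi)w-\tau\chi\,W_\ph(v-\lambda).
\]
The form $g$ is concave in $\dot w$, and
$g(\dot v,-W_\ph\dot v)=|V_\ph\dot v|^2+O(r)|\dot v|^2$. So by \eqref{E:err} the new
section has $g\ge\tau(c-Cr)|\dot v|^2$ where $\chi=1$. Elsewhere it remains spacelike
if $\tau$ is small.
\end{proof}

We can now prove our main result.

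\begin{theorem}\label{T:main}
Let $K$ be a knot in a closed oriented $3$-manifold, with complement $M$. Suppose
that a Conway sphere separates the $\pi$-orbifold of $K$ into two hyperbolic pieces
of finite volume, and that $(*)$ holds. Let $d$ be the distance between the cusp
shapes. Then $M$ is hyperbolic, and there are continuous functions
\[
\ph_\pm(r)=\pi-\arctan\sinh(d/2)+O(r),\qquad 0<r<r_0,
\]
such that the region $U=\{-\ph_-(|z|)<\arg z<\ph_+(|z|)\}$ and its edges
$\partial_\pm$ have the following properties.
\begin{itemize}
\item[\rm(1)] There is a homeomorphism $z\mapsto M_z$ from $U$ onto an open subset of
$\mathcal H_0(M)$, such that the meridian of $M_z$ has complex length $i(\pi-z)$.
\item[\rm(2)] The tube radius of $M_z$ tends to zero as $z$ approaches any point of
$\partial_\pm$.
\item[\rm(3)] Every compact subarc of $\partial_\pm$ is a finite union of real
analytic arcs, each contained in a wall $\{\cosh d_\gamma\in[-1,1]\}$.
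\item[\rm(4)] If a real analytic germ at $0\in\C$ vanishes on $\partial_+$ or on
$\partial_-$ then it is zero. In particular each edge has infinitely many sides.
\end{itemize}
\end{theorem}

By (1) and (2), the $M_z$ make up a whole component of the set of structures with
holonomy $\rho_z$, $0<|z|<r_0$.

\begin{proof}
We use the objects constructed in Section~\ref{S:build}. For $z>0$ the completion of
$M_z$ is a compact orientable hyperbolic cone-manifold, singular along $K$ with angle
less than $\pi$. Kojima \cite{Ko} proves that such a cone-manifold deforms, through
cone-manifolds of decreasing angle, to a complete structure of finite volume on the
complement of its singular set. So $M$ is hyperbolic and, $U$ being connected, every
$M_z$ lies in $\mathcal H_0(M)$. The map $z\mapsto M_z$ is continuous and injective,
and it is open by Proposition~\ref{P:reps}(3). This proves (1).

Let $z_k\in U$ converge to $z_*\in\partial_+$, and let $w_k$ be spacelike at $z_k$. A
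subsequence converges to a section $w$ which is achronal at $z_*$. By \eqref{E:none}
and Lemma~\ref{L:key}, $w$ has a collision $\sigma$, say from $p$ to $p'$. Let $\gamma$
be the corresponding arc in $M$. Put $\delta=v(p')-v(p)$, which is a non-zero vector
of $\Lambda$ because $\sigma$ is nearly straight. The function
$\cosh d_\gamma=\langle L_p,L_{p'}\rangle$ is holomorphic for $|z|<r_0$, and by
\eqref{E:cosh} and Lemma~\ref{L:frames},
\begin{equation}\label{E:ortho}
\cosh d_\gamma=1+2q(\delta)z+O(z^2).
\end{equation}
(Orienting the axes along $K$ instead can only change the sign.) This function is
not constant, so $\gamma$ cannot be homotoped into the end of $M$. At $z_*$ both axes
pass through the centre $o$ of $\sigma$, so $z_*$ lies on the wall of $\gamma$.

By Lemma~\ref{L:null} we have $o=D_w(x,t(x))$ along $\sigma$, and the path $(x,t(x))$
lies in the neck of Proposition~\ref{P:glue}. In $M_{z_k}$ this path represents
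$\gamma$, and its developed image converges uniformly to $o$. So the image stays
within a distance $s_k\to0$ of $L_p$. Inside an embedded tube, distance from the
singular set equals the distance of the developed point from the axis. If the tube
radius exceeded $s_k$, the path could therefore never leave the tube, and $\gamma$
could be homotoped into the end. So the tube radius is at most $s_k$. Since this
applies to a subsequence of any such sequence, (2) follows.

For $|z_*|$ bounded below, collisions have bounded length, so up to the action of
$\Pi$ they lie in a bounded set. Only finitely many arcs $\gamma$ then occur. Each
of their walls lies in the real analytic curve $\im\cosh d_\gamma=0$, and this gives
(3).

The zero set of a non-zero real analytic germ at $0\in\C$ consists, apart from $0$,
of finitely many disjoint real analytic arcs. If it contains the part of
$\partial_+$ near $0$ then, by connectedness, so does one of these arcs. By (3) some
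$\im\cosh d_\gamma$ vanishes on an open piece of that arc, and hence on all of it. Put
$z=re^{i\ph_+(r)}$ in \eqref{E:ortho}, divide the imaginary part by $r$ and let
$r\to0$. We find $\im(e^{i\ph_0}q(\delta))=0$. By \eqref{E:crit} the lattice vector
$\delta$ lies on the critical line, contrary to $(*)$. The same arguments apply to
$\partial_-$.
\end{proof}

\begin{cor}\label{C:main}
Let $M$ be as in Theorem~\ref{T:main}.
\begin{itemize}
\item[\rm(1)] No finite collection of ideal triangulations has the property
required by \cite[Conjecture 20]{Do}, even for sequences in $\mathcal H_0(M)$.
\item[\rm(2)] No finite collection of arcs realises the tube radius throughout
$\mathcal H_0(M)$.
\item[\rm(3)] The characters along $\partial_+$ lie on no real algebraic curve in the
character variety.
\end{itemize}
\end{cor}

\begin{proof}
By Proposition~\ref{P:reps}, every regular function on the character variety and
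every $\cosh d_\gamma$ is holomorphic for $0<|z|<r_0$ and meromorphic at $0$. So any
polynomial in their real and imaginary parts becomes real analytic at $0$ after
multiplication by a power of $|z|^2$. If it vanishes on $\partial_+$ then by
Theorem~\ref{T:main}(4) it vanishes for all small $z$. This proves (3).

Now take finitely many arcs $\gamma$. Apply the same remark to the product of
$\im\cosh d_\gamma$ over those for which $\cosh d_\gamma$ is not constant. It gives
$z_*\in\partial_+$ at which none of these functions is real. Let $z_k\to z_*$ in $U$.
The tube radii of the $M_{z_k}$ are positive and tend to zero, whereas the real part
of each $d_\gamma$ is constant or has a non-zero limit. This proves (2).

For (1), let the arcs be the edges of the given triangulations. If some
$\cosh d_\gamma$ is a constant in $[-1,1]$ then a constant sequence $M_z$ violates the
conjecture. Otherwise all the $\cosh d_\gamma(z_k)$ have limits in
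$\C\setminus[-1,1]$. But the sequence $M_{z_k}$ has no limit in $\HM$, because its
tube radii tend to zero.
\end{proof}

\section{Examples}\label{S:eg}

In this section we exhibit infinitely many knots in $\mathbb S^3$ to which
Theorem~\ref{T:main} applies.

The figure-8 knot has cusp shape $2\sqrt3\,i$ (see \cite[Chapter 4]{Th}). So the
slope with meridian-longitude co-ordinates $(j,k)$ has squared length proportional
to $j^2+12k^2$. A strong inversion of the knot acts on the cusp torus as $-1$. The
quotient of the knot exterior is a ball containing two arcs of order $2$, and its
interior is a hyperbolic orbifold.

Let $n$ be a positive odd integer. Glue two copies of the exterior by the linear map
$(j,k)\mapsto(k,j+nk)$. This commutes with the inversions, so the result is the
double cover of $\mathbb S^3$ branched over a link $K_n$ made from the two tangles.
The two longitudes meet once, so the cover is an integral homology sphere, and hence
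$K_n$ is a knot. A slope has equal normalised lengths on the two sides when
$j^2+12k^2=k^2+12(j+nk)^2$, i.e.\ when
\[
11j^2+24njk+(12n^2-11)k^2=0 .
\]
This form has discriminant $4(12n^2+121)$. Since $12n^2+121\equiv5\pmod 8$ is not a
square, $(*)$ holds. The eigenvalues of one length form relative to the other are
$e^{\pm d}$, which gives
\[
\cosh d=\frac{12n^2+145}{24},\qquad \tan\psi=\sqrt{\frac{12n^2+121}{48}} .
\]
By the uniqueness of the torus decomposition and Mostow--Prasad rigidity, $d$ is an
invariant of the double branched cover. So the knots $K_n$ are distinct, and each is
a counterexample to Dowty's conjectures.

For $K_1$ the end of Dehn surgery space is asymptotic to the sector
$|\arg z|<\pi-\arctan\sqrt{133/48}$, whose half-angle is about $121^\circ$. Its two
edges correspond to the irrational slopes $k/j=-12\pm\sqrt{133}$.

\section{Future directions}\label{S:future}

The two edges of $U$ were treated independently, so Corollary~\ref{C:main} only
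needs $d>0$ and one of the two lines $\xi_1=\pm\xi_2$ to be irrational. We have not
determined the edge belonging to a rational line. We expect that near $z=0$ it is a
single wall.

In the irrational case our proof does not list the walls which occur. It is natural
to guess that their slopes are governed by the continued fraction of the critical
slope. One can also ask for an analogue of Theorem~\ref{T:main} at a toroidal Dehn
filling, where the cone angle is $2\pi$ and the neck has toral cross-sections.

Finally, the tube radius does tend to zero in every degeneration found here, and
finitely many ortholengths suffice on each compact part of $\partial_\pm$. We do not
know whether this local form of Dowty's conjecture holds at every boundary point of
$\HM$ where the holonomy converges and the volume stays positive.

\end{document}
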